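\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\va}{{\boldsymbol{\alpha}}}
\newcommand{\vb}{{\boldsymbol{\beta}}}
\newcommand{\vw}{{\boldsymbol{\omega}}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
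\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The precise form of Dirichlet's theorem]{The precise form of Dirichlet's theorem\\ for arbitrary norms and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J13; 11J83, 11H06, 37A17}

\begin{document}

\begin{abstract}
Kleinbock and Rao asked for which norms and weights Dirichlet's theorem for $m\times n$ matrices holds with the critical constant and a strict inequality. They expected that it always does. We prove that, for every norm, it holds for all but countably many weights, and that every countable set of weights is exactly the set of failures for some smooth strictly convex norm. In particular there are counterexamples in all dimensions and for all weights. The exceptional matrices form a countable set if the norm is strictly convex. In general they are covered by countably many affine subspaces of dimension $(m-1)(n-1)$, and for all $m,n$ this dimension is attained by suitable norms and weights.
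\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m,n\ge1$ and put $d=m+n$. We write $\mr$ for the real $m\times n$ matrices and $X_d$ for the space of unimodular lattices in $\R^d$. Given a norm $\nu$ on $\R^d$, let $\delta_\nu(\Lambda)$ be the least norm of a nonzero vector of a lattice $\Lambda$. The maximum of $\delta_\nu$ on $X_d$ is the \textit{critical radius} $r_\nu$, and the compact set on which it is attained is the \textit{critical locus} $\cL_\nu$. A \textit{weight vector} is a pair $\vw=(\va,\vb)\in\R_{>0}^m\times\R_{>0}^n$ with $\sum\alpha_i=\sum\beta_j=1$. We abbreviate $\diag(t^{\alpha_1},\dots,t^{\alpha_m})$ to $t^\va$, and similarly for $\vb$.

For $A\in\mr$ and $t>1$, consider the inequality
\begin{equation}\label{dir}
\nu\big(t^{\va}(A\vq-\vp),\ t^{-\vb}\vq\big)<r_\nu,\qquad(\vp,\vq)\in\Z^d\smallsetminus\{0\}.
\end{equation}
With `$\le$' in place of `$<$' it is always solvable; this is Dirichlet's theorem for the norm $\nu$. With any constant smaller than $r_\nu$ it fails, for almost every $A$, at an unbounded set of $t$ \cite[Theorem 1.4]{KR3}. The study of such improvements goes back to Davenport and Schmidt \cite{DS}. See \cite{KW,SY} for the supremum norm and \cite{AD,KR1,MS} for other norms.

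Our subject is the borderline case \eqref{dir} itself. Define the \textit{exceptional set}
$$
E_{\nu,\vw}:=\{A\in\mr:\text{\eqref{dir} has no solution for an unbounded set of }t>1\}.
$$
In the notation of \cite{KR3} this is the complement of $D_{\nu,\vw}(\psi_1)$. The \textit{precise form of Dirichlet's theorem} is the assertion that $E_{\nu,\vw}=\varnothing$.

Kleinbock and Rao asked whether this holds for every norm on $\R^2$, and proved it for the Euclidean plane \cite[Question (iii) and Theorem 1.4]{KR1}. In \cite[Problem 1]{KR3} they posed the question for all dimensions and weights, and stated that they expect a positive answer. They confirmed it for the supremum norm, for $\ell^p$ norms on $\R^2$, for cylindrical norms with $(m,n)=(2,1)$, and for norms with finite critical locus \cite[Theorems 1.1, 1.5 and Proposition 3.2]{KR3}. Each of these proofs requires a description of $\cL_\nu$, such as those in \cite{H,KR2}. We know of no later progress on the problem.

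Our first result applies to every norm. It identifies all the sets that can occur as
$$
\Omega_\nu:=\{\vw:E_{\nu,\vw}\ne\varnothing\}.
$$
Throughout, countable sets may be finite or empty, and a norm is called \textit{smooth} if it is $C^\infty$ away from the origin.

\begin{thm}\label{weights}
\begin{enumerate}
\item[(a)] For every norm $\nu$ on $\R^d$ the set $\Omega_\nu$ is countable. In fact, for all but countably many $\vw$, the inequality \eqref{dir} is solvable for every $A\in\mr$ and every $t>1$.
\item[(b)] Every countable set of weight vectors equals $\Omega_\nu$ for some smooth strictly convex norm $\nu$, which can be taken arbitrarily close to the Euclidean norm.
\end{enumerate}
\end{thm}

So the expectation of \cite{KR3} fails for each $m$, $n$ and $\vw$, and the question of \cite{KR1} has a negative answer. It is then natural to ask how large $E_{\nu,\vw}$ can be. Put
$$
a_s=a_s^\vw:=\begin{bmatrix}(e^s)^\va&0\\0&(e^{-s})^\vb\end{bmatrix},\qquad
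u_A:=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix},\qquad\Lambda_A:=u_A\Z^d.
$$
Call the pair $(\vw,A)$ \textit{transitive} if $\{a_s^\vw\Lambda_A:s>0\}$ is dense in $X_d$. For each $\vw$ this is the case for almost every $A$; see \S\ref{ball}.

\begin{thm}\label{strict}
\begin{enumerate}
\item[(a)] If $\nu$ is strictly convex, there are only countably many pairs $(\vw,A)$ with $A\in E_{\nu,\vw}$.
\item[(b)] For any sequence $(\vw_k,A_k)$ of transitive pairs there is a smooth strictly convex norm $\nu$, arbitrarily close to the Euclidean norm, such that $A_k\in E_{\nu,\vw_k}$ for all $k$ and $\Omega_\nu=\{\vw_k:k\ge1\}$.
\end{enumerate}
\end{thm}

Without strict convexity the exceptional set can be much bigger.

\begin{thm}\label{dim}
Let $\vw$ be any weight vector.
\begin{enumerate}
\item[(a)] For every norm $\nu$, the set $E_{\nu,\vw}$ is contained in a countable union of affine subspaces of $\mr$ of dimension $(m-1)(n-1)$.
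\item[(b)] Let $I\subset\{1,\dots,m\}$ and $J\subset\{1,\dots,n\}$ be nonempty sets with
$$\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\le1.$$
Then, for some norm $\nu$, the set $E_{\nu,\vw}$ contains an affine subspace of dimension $|I|\,|J|$.
\end{enumerate}
\end{thm}

When $m,n\ge2$, part (b) always applies to the singletons indexing the smallest $\alpha_i$ and the smallest $\beta_j$. If moreover $\max\alpha_i+\max\beta_j\ge1$, which is automatic for $m=n=2$, it applies with $|I|=m-1$ and $|J|=n-1$. This gives

\begin{cor}
The maximum of the Hausdorff dimension of $E_{\nu,\vw}$, over all norms and weights, is $(m-1)(n-1)$. For any given $\vw$, the set $E_{\nu,\vw}$ is countable for all norms $\nu$ if and only if $\min(m,n)=1$.
\end{cor}

Finally, for many norms no weights need to be excluded.

\begin{thm}\label{good}
We have $E_{\nu,\vw}=\varnothing$ for every $\vw$
\begin{enumerate}
\item[(a)] when $\nu$ is the Euclidean norm on $\R^d$;
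\item[(b)] for a dense $G_\delta$ set of norms on $\R^d$, in the topology of uniform convergence on the unit sphere.
\end{enumerate}
\end{thm}

We leave two questions open. For a fixed $\vw$ with $\max\alpha_i+\max\beta_j<1$, the bounds in Theorem \ref{dim} do not meet. Also, Theorem \ref{weights}(a) does not locate the exceptional weights of a given norm, such as an $\ell^p$ norm with $p\neq2,\infty$ and $d\ge3$.

The paper is organized as follows. In \S\ref{convexity} we compare critical lattices that touch the unit sphere at the same integer vectors, and deduce Theorems \ref{weights}(a), \ref{strict}(a) and \ref{good}. The comparison is refined in \S\ref{determinants} to give Theorem \ref{dim}(a). The smooth counterexamples are built in \S\ref{ball}, and Theorem \ref{dim}(b) is proved in \S\ref{tilings}.

\section{Dirichlet's theorem via convexity}\label{convexity}

With $t=e^s$, the inequality \eqref{dir} has no solution exactly when $a_s\Lambda_A\in\cL_\nu$. Hence, as in \cite[Corollary 2.2]{KR3},
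\begin{equation}\label{dani}
A\in E_{\nu,\vw}\iff a_s\Lambda_A\in\cL_\nu\text{ for an unbounded set of }s>0.
\end{equation}
Rescaling $\nu$ changes neither side, so in this section and the next we assume $r_\nu=1$. A lattice of any covolume is \textit{admissible} if $\delta_\nu(\Lambda)\ge1$. Admissible lattices have covolume at least $1$, and the \textit{critical} lattices, that is, the elements of $\cL_\nu$, are the unimodular ones among them. The \textit{contact vectors} of an admissible lattice form the finite set
$$S(\Lambda):=\{v\in\Lambda:\nu(v)=1\}.$$
The norms of all other nonzero vectors of $\Lambda$ are bounded away from $1$. So if $\Lambda$ is critical and a matrix $T$ is close enough to $\Id$, then
\begin{equation}\label{local}
\nu(Tv)\ge1\ \ \forall v\in S(\Lambda)\ \Longrightarrow\ T\Lambda\text{ is admissible},\ \det T\ge1,\ S(T\Lambda)\subset TS(\Lambda).
\end{equation}
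In particular $S(\Lambda)$ spans $\R^d$, since otherwise $T$ could fix $S(\Lambda)$ and contract a complementary direction.

Deforming a critical lattice so that convexity keeps it admissible is a classical device, used for instance by Swinnerton-Dyer \cite{Sw} to count contact vectors. We need the following version.

\begin{lem}\label{key}
Let $\Lambda\in\cL_\nu$. Suppose that $T\in\SL_d(\R)$ has only positive real eigenvalues and that $\nu(Tv)\le1$ for all $v\in S(\Lambda)$. Then $T$ is unipotent. If $\nu$ is strictly convex, then $T=\Id$.
\end{lem}

\begin{proof}
For small $\tau>0$ put $T_\tau=(1+\tau)\Id-\tau T$. For $v\in S(\Lambda)$ we have $\nu(T_\tau v)\ge(1+\tau)-\tau=1$, so $\det T_\tau\ge1$ by \eqref{local}. Differentiating at $\tau=0$ gives $\tr T\le d$. The eigenvalues of $T$ are positive with product $1$, so by the inequality of arithmetic and geometric means they all equal $1$.

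Now $\det T_\tau=1$, so $T_\tau\Lambda$ is critical. Its contact vectors span $\R^d$ and have the form $T_\tau v$ with $v\in S(\Lambda)$. Any such $v$ has norm $1$ and is a proper convex combination of the points $T_\tau v$ and $Tv$ of the closed unit ball. If $\nu$ is strictly convex this forces $Tv=v$, and so $T=\Id$.
\end{proof}

For $g\in\SL_d(\R)$ put $\Sigma(g):=\{z\in\Z^d:\nu(gz)=1\}$, a finite subset of $\Z^d$.

\begin{prop}\label{countable}
There are only countably many positive diagonal matrices $a\in\SL_d(\R)$ such that $a\Lambda_A\in\cL_\nu$ for some $A\in\mr$. If $\nu$ is strictly convex, there are only countably many such pairs $(a,A)$.
\end{prop}

\begin{proof}
Suppose that $a\Lambda_A$ and $a'\Lambda_{A'}$ are critical and $\Sigma(au_A)=\Sigma(a'u_{A'})$. The matrix $T=a'u_{A'}(au_A)^{-1}$ maps $S(a\Lambda_A)$ into the unit sphere of $\nu$, and it is upper triangular with diagonal part $a'a^{-1}$. Lemma \ref{key} gives $a'=a$, and also $A'=A$ if $\nu$ is strictly convex. Since $\Z^d$ has countably many finite subsets, the proposition follows.
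\end{proof}

\begin{proof}[Proof of Theorems \ref{weights}(a) and \ref{strict}(a)]
For $s>0$, the matrix $a_s^\vw$ determines both $s$ and $\vw$. Apply Proposition \ref{countable}.
\end{proof}

We will use two facts due to Korkine and Zolotareff; see \cite[Chapter 3]{M} and \cite[Theorem 3.7]{KR1}. The Euclidean critical locus is a finite union of $\operatorname{SO}(d)$-orbits, and every Gram matrix of a lattice in it is proportional to a rational matrix.

\begin{proof}[Proof of Theorem \ref{good}]
(a) The columns $b_1,\dots,b_d$ of $a_su_A$ satisfy $\ip{b_i}{b_{m+j}}/\ip{b_i}{b_i}=A_{ij}$. So if $a_s\Lambda_A$ is critical for even one $s$, then $A$ is rational. In that case $\Lambda_A$ contains a nonzero vector $(0,\vq)$, which $a_s$ shrinks to zero as $s\to\infty$. Hence $A\notin E_{\nu,\vw}$.

(b) Since $d-1+mn<d^2-1$, the lattices $a\Lambda_A$ with $a$ positive diagonal are covered by countably many compact null sets $C\subset X_d$. The condition $\cL_\nu\cap C=\varnothing$ is open in $\nu$. By Baire's theorem it suffices to show that it is also dense. We have $\cL_{\nu\circ g^{-1}}=g\cL_\nu$, and if $\cL_\nu$ is finite this misses $C$ for almost every $g\in\SL_d(\R)$. Strictly convex norms are dense, so it remains to approximate a strictly convex $\nu$ by norms with finite critical locus.

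Take $\Lambda\in\cL_\nu$. For each $v\in S(\Lambda)$ choose a linear form $f_v$ with $|f_v|\le\nu$ and $f_v(v)=1$, and put $\nu'=(1-\varepsilon)\nu+\varepsilon\max_v|f_v|$. Then $\nu'\le\nu$, with equality exactly on the lines through $S(\Lambda)$. For small $\varepsilon>0$ the lattice $\Lambda$ is $\nu'$-admissible, so $r_{\nu'}=1$. Every $\nu'$-critical lattice is therefore $\nu$-critical, with its $\nu$-contact vectors in $S(\Lambda)$. These span $\R^d$, and only finitely many unimodular lattices contain a given basis of $\R^d$.
\end{proof}

\section{The dimension bound via determinants}\label{determinants}

Fix $\nu$ and $\vw$. For $s>0$ and a finite set $\Sigma\subset\Z^d$, let
$$
Z(s,\Sigma):=\{A\in\mr:a_s\Lambda_A\in\cL_\nu,\ \Sigma(a_su_A)=\Sigma\}.
$$

\begin{prop}\label{hull}
There is $s_0$ such that, for all $s>s_0$ and all $\Sigma$, the affine hull of $Z(s,\Sigma)$ has dimension at most $(m-1)(n-1)$.
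\end{prop}

\begin{proof}
Let $M=\R^m\times\{0\}$, and write $v\mapsto\bar v$ for the projection to $\R^d/M$. We choose $s_0$ so that every critical lattice $\Lambda=a_s\Lambda_A$ with $s>s_0$ has two properties:
\begin{enumerate}
\item[(i)] no contact vector lies in $M$;
\item[(ii)] no proper subspace spanned by contact vectors contains $M$.
\end{enumerate}
This is possible because contact vectors have bounded length. Indeed, nonzero vectors of $\Lambda\cap M$ have length at least $e^{s\min\alpha_i}$, which gives (i). If (ii) fails, then $M$ lies in a hyperplane spanned by contact vectors $v_1,\dots,v_{d-1}$. The form $x\mapsto\det(v_1,\dots,v_{d-1},x)$ is nonzero, has bounded norm, vanishes on $M$ and is integral on $\Lambda$. But $\Lambda$ projects onto $(e^{-s})^\vb\Z^n$, so its norm is at least $e^{s\min\beta_j}$. This is impossible for large $s$.

\smallskip
\textit{Step 1: a linear space of admissible deformations.}
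Let $A_0,\dots,A_k\in Z(s,\Sigma)$ be an affine basis of the affine hull $\mathcal P$. For small $\tau_j>0$, the matrix $A=A_0-\sum_j\tau_j(A_j-A_0)$ satisfies $\nu(a_su_Az)\ge1$ for all $z\in\Sigma$, by the triangle inequality. By \eqref{local}, $a_s\Lambda_A$ is thus critical for all $A$ in a nonempty relatively open subset of $\mathcal P$. Choose $A$ in this subset with $|\Sigma(a_su_A)|$ minimal. By \eqref{local} again, $\Sigma(a_su_{A'})=\Sigma(a_su_A)$ for all $A'\in\mathcal P$ near $A$. Put
$$
\Lambda=a_s\Lambda_A,\qquad W=\{a_s(u_B-\Id)a_s^{-1}:B\in\mathcal P-A\}\subset\Hom(\R^d/M,M).
$$
Then $\dim W=k$, and $\nu(v+Xv)=1$ for all $v\in S(\Lambda)$ and all small $X\in W$. A small vector of $Wv$ has the form $Xv$ with $X\in W$ small. So \eqref{local} shows that, for all small $d\times d$ matrices $Y$,
\begin{equation}\label{det}
Yv\in Wv\ \ \forall v\in S(\Lambda)\ \Longrightarrow\ \det(\Id+Y)\ge1.
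\end{equation}

\smallskip
\textit{Step 2: deformations of rank one.}
For $w\in M$, let $V(w)$ be the span of those $v\in S(\Lambda)$ for which $w\notin Wv$. If a linear form $\phi$ vanishes on $V(w)$, then every multiple of $\phi(\cdot)w$ satisfies the hypothesis of \eqref{det}. Since $\det(\Id+\tau\phi(\cdot)w)=1+\tau\phi(w)$, we get $\phi(w)=0$. Thus $w\in V(w)$.

We claim that any basis $w_1,\dots,w_m$ of $M$ has a member with $V(w_j)=\R^d$. If not, then by (ii) there are forms $\phi_1,\dots,\phi_m$ such that $\phi_j$ vanishes on $V(w_j)$ but not on $M$. Draw an arrow $j\to l$ whenever $\phi_j(w_l)\ne0$. An arrow leaves every vertex, so there is a directed cycle. Let $C$ be a shortest one. There are no other arrows between its vertices, and therefore
$$
\det\Big(\Id+\sum_{j\in C}\tau_j\phi_j(\cdot)w_j\Big)
=\det\big(\delta_{jl}+\tau_j\phi_j(w_l)\big)_{j,l\in C}=1+c\prod_{j\in C}\tau_j
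$$
with $c\ne0$. For small $\tau_j$ of suitable signs this contradicts \eqref{det}.

\smallskip
\textit{Step 3: counting dimensions.}
Let $R\subset\Hom(M,\R^d/M)$ be the span of the maps $f(\cdot)\bar v$, where $v\in S(\Lambda)$ and $f\in M^*$ vanishes on $Wv$. It annihilates $W$ under the trace pairing, so $k\le mn-\dim R$. Note also that $Rw$ is the image of $V(w)$ in $\R^d/M$.

Since $V(w)\ne0$ for $w\neq0$, the forms $f$ that occur span $M^*$. Choose pairs $(f_j,v_j)$ as above with $f_1,\dots,f_m$ a basis of $M^*$, and let $w_1,\dots,w_m$ be the dual basis. By (i), the maps $f_j(\cdot)\bar v_j$ span an $m$-dimensional subspace $R_0\subset R$, and $R_0w_j=\R\bar v_j$. For the index $j$ found in Step 2,
$$
n=\dim Rw_j\le1+\dim R-m.
$$
Hence $k\le mn-(m+n-1)=(m-1)(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}(a)]
By \eqref{dani}, the sets $Z(s,\Sigma)$ with $s>s_0$ cover $E_{\nu,\vw}$. By Proposition \ref{countable}, only countably many of them are nonempty. Apply Proposition \ref{hull}.
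\end{proof}

\section{Counterexamples via perturbation of the ball}\label{ball}

We need the following case of an equidistribution theorem of Kleinbock and Weiss.

\begin{thm}[{\cite[Theorem 2.2]{KW}}]\label{equi}
Let $g_{\mathbf t}=\diag(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_d})$ vary in $\SL_d(\R)$ with $\min_it_i\to\infty$. If $f\in C_c(X_d)$ and $U\subset\mr$ is bounded and of positive measure, then the average of $f(g_{\mathbf t}\Lambda_A)$ over $A\in U$ tends to the integral of $f$ against the Haar probability measure on $X_d$.
\end{thm}

Consequently, for each $\vw$, the matrices whose trajectory misses a given nonempty open set form a null set. So $(\vw,A)$ is transitive for almost every $A$.

The construction has two stages. First we enlarge the Euclidean ball so that only a convergent sequence of critical lattices survives. In the plane this is an idea of Kleinbock, Rao and Sathiamurthy \cite{KRS}. Then we move the terms of the sequence independently of one another.

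\begin{prop}\label{flex}
There is a nonempty finite set $\cF\subset X_d$ of pairwise commensurable lattices with the following property. Suppose that, for each $k\ge1$, a dense set $D_k\subset\SL_d(\R)$ is specified once $g_1,\dots,g_{k-1}$ have been chosen. Then one can choose $g_k\in D_k$ and a smooth strictly convex norm $\nu$, arbitrarily close to the Euclidean norm, such that
\begin{equation}\label{locus}
\cL_\nu=\cF\cup\bigcup_{k\ge1}g_k\cF.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu_e$ be the Euclidean norm, scaled to have critical radius $1$; we undo the scaling at the end. An even positively homogeneous function that is $C^2$-close to $\nu_e$ on the unit sphere is a strictly convex norm, because its square has positive definite Hessian. All perturbations below are kept this small.

\smallskip
\textit{Step 1: a sequence of critical lattices.}
Fix $\Lambda_*\in\cL_{\nu_e}$ and put
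$$S=S(\Lambda_*),\qquad\cF=\{\Lambda\in\cL_{\nu_e}:S(\Lambda)\subset S\}.$$
Contact vectors span $\R^d$, so $\cF$ is finite and its members are commensurable with $\Lambda_*$. Let $\Theta$ be the finite set of all inner products $\ip vw$ with $v,w\in S(\Lambda)$ and $\Lambda\in\cL_{\nu_e}$.

Choose a skew-symmetric matrix $Z$ with $\ip{Zv}w\ne0$ for all non-proportional $v,w\in S$. For all $v,w\in S$, the analytic function $t\mapsto\ip{e^{tZ}v}w$ is then nonconstant. So there is $t_0>0$ such that these functions avoid $\Theta$ for $0<|t|\le t_0$. Put $\rho_k=\exp(2^{-k}t_0Z)$ for $k\ge1$, and $\rho_\infty=\Id$. The sets $\rho_kS$, $1\le k\le\infty$, are pairwise disjoint, and the contact vectors of a $\nu_e$-critical lattice cannot meet two of them.

The union $C$ of these sets is compact. Take a smooth even function $\varphi\ge0$ on $\R^d\smallsetminus\{0\}$, homogeneous of degree $0$, that vanishes exactly on the rays through $C$. Put $\nu_0=(1-\varepsilon\varphi)\nu_e$. A unimodular $\nu_0$-admissible lattice is $\nu_e$-critical with all its $\nu_e$-contact vectors in $C$, so it lies in some $\rho_k\cF$. Conversely, for small $\varepsilon>0$, the lattices in all the $\rho_k\cF$ are $\nu_0$-admissible with unchanged contact vectors. Thus $r_{\nu_0}=1$ and $\cL_{\nu_0}=\bigcup_{k\le\infty}\rho_k\cF$.

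\smallskip
\textit{Step 2: moving one term.}
For $k<\infty$ the points of $\rho_kS$ are isolated in $C$. So there are smooth even functions $\chi_k$, homogeneous of degree $0$ and equal to $1$ near $\rho_kS$, whose supports are pairwise disjoint and miss $S$. We construct norms $\nu_k$ with critical radius $1$ and
$$
\cL_{\nu_k}=\bigcup_{j\le k}g_j\cF\ \cup\bigcup_{k<j\le\infty}\rho_j\cF,
$$
such that the contact vectors of the $j$th piece lie in the interior of $\{\chi_j=1\}$ if $j<\infty$, and in $S$ if $j=\infty$.

Given $\nu_{k-1}$ and $h\in\SL_d(\R)$, set
$$
\nu^h=\nu_{k-1}+\chi_k\cdot(\nu_{k-1}\circ h^{-1}-\nu_{k-1}).
$$
As $h\to\Id$ this tends to $\nu_{k-1}$ in $C^\infty$ on the sphere. If $h$ is near $\Id$ and $\Lambda'$ is near $\Lambda\in\cL_{\nu_{k-1}}$, then the shortest vectors of $\Lambda'$ for each of $\nu^h$, $\nu_{k-1}$ and $\nu_{k-1}\circ h^{-1}$ are near contact vectors of $\Lambda$. So the compact sets $\rho_k\cF$ and $\cL_{\nu_{k-1}}\smallsetminus\rho_k\cF$ have open neighborhoods $\mathcal N$ and $\mathcal N'$, with disjoint closures, such that for all $h$ near $\Id$
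$$
\delta_{\nu^h}(\Lambda')=\delta_{\nu_{k-1}}(h^{-1}\Lambda')\ \text{ on }\mathcal N,\qquad
\delta_{\nu^h}(\Lambda')=\delta_{\nu_{k-1}}(\Lambda')\ \text{ on }\mathcal N'.
$$
Outside $\mathcal N\cup\mathcal N'$ the function $\delta_{\nu_{k-1}}$ is bounded away from $1$, by Mahler's criterion. So $\delta_{\nu^h}<1$ there if $h$ is near $\Id$. Hence $\nu^h$ has critical radius $1$, and its critical locus is obtained from $\cL_{\nu_{k-1}}$ by replacing $\rho_k\cF$ with $h\rho_k\cF$. The contact vectors of this piece are moved by $h$, and the others do not change. As $D_k$ is dense, we can take $h=h_k$ as close to $\Id$ as we like with $g_k:=h_k\rho_k\in D_k$. Put $\nu_k=\nu^{h_k}$.

\smallskip
\textit{Step 3: the limit.}
By Mahler's criterion there is $\varepsilon_k>0$ such that any norm within $\varepsilon_k$ of $\nu_k$ has its critical locus in the $1/k$-neighborhood of $\cL_{\nu_k}$. Let $h_k$ tend to $\Id$ so fast that $\nu_k$ converges in $C^\infty$ to a norm $\nu$ that is $C^2$-close to $\nu_e$ and within $\varepsilon_k$ of $\nu_k$ for every $k$. Then $r_\nu=1$, and $\delta_\nu=1$ on the right-hand side of \eqref{locus}. That set is compact and is the Hausdorff limit of the sets $\cL_{\nu_k}$, so it also contains $\cL_\nu$.
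\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}(b)]
We may assume that each pair occurs infinitely often in the sequence. Fix $\Lambda_*\in\cF$ and apply Proposition \ref{flex} with
$$
D_k=\{g:g\Lambda_*=a_s^{\vw_k}\Lambda_{A_k}\text{ for some }s>\sigma_k\},
$$
where $\sigma_k\ge k$ is chosen below. This set is dense by transitivity, since an initial segment of a trajectory is nowhere dense. We obtain times $s_k>\sigma_k$ with $a_{s_k}^{\vw_k}\Lambda_{A_k}=g_k\Lambda_*\in\cL_\nu$. By \eqref{dani}, $A_k\in E_{\nu,\vw_k}$ for all $k$.

It remains to exclude other weights. Fix an integer $N\ge1$ with $N\Lambda\subset\Lambda'$ for all $\Lambda,\Lambda'\in\cF$. Suppose that $a_s^\vw\Lambda_A\in g_k\cF$. Compare this lattice with $g_k\Lambda_*$, first by intersecting with $\R^m\times\{0\}$ and then by projecting to $\R^n$. We find that each diagonal entry $x$ of $a_s^\vw(a_{s_k}^{\vw_k})^{-1}$ satisfies $Nx,N/x\in\Z$. Hence
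$$
s\vw=s_k\vw_k+c,\qquad c\in\mathcal C,
$$
where $\mathcal C\subset\R^d$ is a finite set depending only on $N$.

If $c\notin\R\vw_k$, then different values of $s_k$ give different lines $\R(s_k\vw_k+c)$. So we can take $\sigma_k$ so large that none of these lines, for $c\in\mathcal C\smallsetminus\R\vw_k$, contains a nonzero vector $s_j\vw_j+c'$ with $j<k$ and $c'\in\mathcal C$. Now let $\vw$ differ from all the $\vw_k$. Then the lattices $a_s^\vw\Lambda_A$ with $s>0$ meet $g_k\cF$ for at most one $k$, so only finitely many of them are critical. Each determines $s$, since its intersection with $\R^m\times\{0\}$ has covolume $e^s$. Thus $E_{\nu,\vw}=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}(b)]
For the empty set use Theorem \ref{good}(a). Otherwise, complete each of the given weights to a transitive pair and use Theorem \ref{strict}(b).
\end{proof}

\section{Counterexamples via tilings}\label{tilings}

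For Theorem \ref{dim}(b) we need densest lattice packings made of layers that can slide. We obtain them from bodies close to a product of two space-filling polytopes.

For $l\ge2$ let $\Gamma=\{x\in\Z^{l+1}:\sum x_i=0\}$ be the root lattice of type $\mathsf A_l$, with set of roots $R=\{e_i-e_j:i\ne j\}$. On its real span put
$$
\pi(x)=\max_{r\in R}\frac{\ip xr}{|r|^2},\qquad P=\{\pi<1\}=\{\max x_i-\min x_i<2\},\qquad Q=\tfrac12\overline P.
$$
The following facts are standard; see \cite[Chapters 4 and 21]{CS} and \cite[Chapter 4]{M}. The polytope $Q$ is the Voronoi cell of $\Gamma$, so its $\Gamma$-translates form a face-to-face tiling. The lattice is \textit{perfect}: a quadratic form that vanishes on $R$ is zero. It is also \textit{eutactic}: $\sum_{r\in R}\ip xr r=cx$ for all $x$, with a constant $c>0$.

\begin{lem}\label{root}
\begin{enumerate}
\item[(i)] The roots outside any proper subgroup of $\Gamma$ generate $\Gamma$.
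\item[(ii)] If $y\notin\Gamma$, the differences of points of $(y+\Gamma)\cap P$ generate $\Gamma$.
\item[(iii)] For every $y$, the origin is a convex combination, with positive coefficients, of all the points of $(y+\Gamma)\cap P$.
\item[(iv)] In any tiling by translates of $Q$, the translation vectors form a coset of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If the indices are divided into at least two classes, then the roots $e_i-e_j$ with $i,j$ in different classes generate $\Gamma$. For (i), put $i$ and $j$ in the same class when $e_i-e_j$ is in the subgroup. For (ii), take $y\in Q\smallsetminus\{0\}$ and group the indices by the value of $y_i$. Then $y\in P$, and $y-e_i+e_j\in P$ whenever $y_i>y_j$.

(iii) The sets $Q\cap(x+Q)$, for $x\in(y+\Gamma)\cap P$, have positive volume and partition $Q$ up to a null set. Each is symmetric about $x/2$, and the centroid of $Q$ is $0$.

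(iv) Two facets $x_i-x_j=1$ and $x_{i'}-x_{j'}=1$ of $Q$ meet in dimension $l-2$ only if $i=i'$ or $j=j'$. So all dihedral angles equal $2\pi/3$. Suppose that facets of two tiles overlap in dimension $l-1$ but do not coincide. Then the relative boundary of one meets the relative interior of the other in a set of dimension $l-2$. Around a generic point of this set, each tile that is present occupies an angle $\pi$ or $2\pi/3$, and both values occur. Such angles cannot add up to $2\pi$. Hence the tiling is face-to-face, and together with each tile it contains all translates of that tile by roots.
\end{proof}

Now fix an orthogonal decomposition $\R^d=V_1\oplus V_2$ with $\dim V_i\ge2$. From here on, $x_i=\pr_ix$ denotes the component of $x$ in $V_i$. Let $\Gamma_i\subset V_i$ be a unimodular lattice similar to the root lattice of type $\mathsf A_{\dim V_i}$, and define $R_i,\pi_i,P_i,Q_i$ accordingly. For lattices $\Delta_i\subset V_i$, put
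$$
\cT(\Delta_1,\Delta_2):=\{\Lambda:\Lambda\cap V_1=\Delta_1,\ \pr_2\Lambda=\Delta_2\}.
$$

\begin{lem}\label{product}
A lattice $\Lambda$ of covolume at most $1$ with no nonzero point in $P_1\times P_2$ belongs to $\cT(\Gamma_1,\Gamma_2)$, possibly after the indices $1$ and $2$ are interchanged.
\end{lem}

\begin{proof}
The $\Lambda$-translates of $Q_1\times Q_2$ have volume $1$ and disjoint interiors, so they tile $\R^d$. For almost every $y\in V_2$, the sets $\lambda_1+Q_1$ with $\lambda\in\Lambda$ and $y\in\lambda_2+Q_2$ then tile $V_1$. By Lemma \ref{root}(iv), these $\lambda_1$ form a coset of $\Gamma_1$. It follows that $\Gamma_1\subset\pr_1\Lambda$, and that $\lambda_1\in\Gamma_1$ whenever $\lambda_2\in P_2$. By symmetry, $\Gamma_2\subset\pr_2\Lambda$.

If $\pr_2\Lambda=\Gamma_2$, then taking $y$ near $0$ gives $\Lambda\cap V_1=\Gamma_1$, as required. Otherwise, Lemma \ref{root}(ii) shows that $\pr_2\Lambda$ is generated by its points in $P_2$. Then $\Lambda$ is generated by the $\lambda$ with $\lambda_2\in P_2$, so $\pr_1\Lambda=\Gamma_1$. This is the previous case with the indices interchanged.
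\end{proof}

The next statement is an analogue of Proposition \ref{flex} in which whole families of lattices are moved. Step 2 of its proof adapts Voronoi's proof that perfect eutactic lattices are locally densest \cite[\S3.4]{M}.

\begin{prop}\label{slide}
For $k\ge1$ there are numbers $\eta_k>0$ and nonempty open sets $\cO_{i,k}$ of unimodular lattices in $V_i$ with the following property. For any $\Delta_{i,k}\in\cO_{i,k}$ and any linear maps $Y_k:V_1\to V_2$ with $\|Y_k\|<\eta_k$, there is a norm $\nu$ such that
$$
(\Id+Y_k\pr_1)\,\cT(\Delta_{1,k},\Delta_{2,k})\subset\cL_\nu\quad\text{for all }k.
$$
\end{prop}

\begin{proof}
We index by $k\ge k_0$ instead, where $k_0$ will be large. Choose skew-symmetric maps $Z_i$ of $V_i$ with $\ip{Z_ir}{r'}\ne0$ for all non-proportional $r,r'\in R_i$. Put $t_k=2^{-k}$, $\eta_k=t_k^3$ and
$$\cO_{i,k}=\{g\Gamma_i:g\in\SL(V_i),\ \|g-e^{t_kZ_i}\|<t_k^3\}.$$
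Given $\Delta_{i,k}=g_{i,k}\Gamma_i$ of this form, and given $Y_k$, define
$$
L_{1,k}x=g_{1,k}^{-1}x_1,\qquad L_{2,k}x=g_{2,k}^{-1}(x_2-Y_kx_1),\qquad\nu(x)=\sup_{i,k}\pi_i(L_{i,k}x).
$$
Let $x$ be a nonzero vector of a lattice in the $k$th family. Then either $L_{2,k}x\in\Gamma_2\smallsetminus\{0\}$, or $L_{2,k}x=0$ and $L_{1,k}x\in\Gamma_1\smallsetminus\{0\}$. In both cases $\nu(x)\ge1$. So it suffices to prove that $r_\nu\le1$ for all choices of the data, provided that $k_0$ is large.

Suppose not. Then, along a sequence $k_0\to\infty$, there are norms $\nu$ as above and lattices of covolume less than $1$ with $\delta_\nu>1$. All limits and asymptotic notation below refer to this sequence, and we pass to subsequences freely. By Mahler's criterion we can write these lattices as $T\Lambda$, where $\Lambda$ is a fixed lattice as in Lemma \ref{product}, $T\to\Id$ and $\det T<1$.

\smallskip
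\textit{Step 1: linearizing the constraints.}
Call $v\in\Lambda\smallsetminus\{0\}$ a \textit{test vector} if $v_i\in P_i\cup R_i$ for $i=1,2$. There are finitely many test vectors. Since $\nu(Tv)>1$, there are $i$, $k=k(v)$ and $r\in R_i$ with $\ip{L_{i,k}Tv}r>|r|^2$. We may assume that $i$ and $r$ are constant along the sequence, and we call $i$ the \textit{type} of $v$. In the limit $\ip{v_i}r\ge|r|^2$, which forces $r=v_i$.

Call $v$ \textit{pure} if only one of $v_1,v_2$ is a root. By Lemmas \ref{product} and \ref{root}(iii), every root in $R_i$ equals $v_i$ for some pure $v$. Fix a pure vector $v^{(i)}$ of each type $i$, and let $k_i=k(v^{(i)})$. The map $\Phi=L_{1,k_1}+L_{2,k_2}$ has determinant $1$ and tends to $\Id$. For $v$ of type $i$ put $\theta_v=t_{k(v)}-t_{k_i}$. Since $|t_k-t_{k'}|\ge\frac12\max(t_k,t_{k'})$ for $k\ne k'$, we have
$$
L_{i,k(v)}=e^{-\theta_vZ_i}\pr_i\Phi+O(|\theta_v|^3).
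$$
By polar decomposition there are rotations $\rho_i\to\Id$ of $V_i$ such that
$$
T':=(\rho_1\oplus\rho_2)\Phi T=\begin{bmatrix}\Id+H_1&B\\C&\Id+H_2\end{bmatrix}
$$
with $H_1,H_2$ symmetric. Note that $T'\to\Id$ and $\det T'<1$. For $v$ of type $i$ put
$$
w_v=\rho_ie^{\theta_vZ_i}v_i,\quad\xi_v=\pr_iT'v-v_i,\quad\ell_v=\ip{\xi_v}{v_i},\quad\epsilon_v=|v_i+\xi_v-w_v|.
$$
The constraint on $v$ now reads $\ip{v_i+\xi_v}{w_v}\ge|v_i|^2-O(|\theta_v|^3)$. As $|w_v|=|v_i|$, it is equivalent to
\begin{equation}\label{raw}
2\ell_v+|\xi_v|^2\ge\epsilon_v^2-O(|\theta_v|^3).
\end{equation}

Let $\Xi_i$ be the maximum of $\epsilon_v^2+|\xi_v|$ over the pure vectors of type $i$. Suppose that $v,v'$ have type $i$ and that $v_i,v_i'$ are not proportional. Then $\ip{w_v}{w_{v'}}=\ip{e^{(\theta_v-\theta_{v'})Z_i}v_i}{v_i'}$, so the choice of $Z_i$ gives
$$
|\theta_v-\theta_{v'}|\ll|\ip{w_v}{w_{v'}}-\ip{v_i}{v_i'}|\ll\epsilon_v+|\xi_v|+\epsilon_{v'}+|\xi_{v'}|.
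$$
Compare both $v$ and $v^{(i)}$ with a pure $v'$ whose root is proportional to neither of theirs. Since $\theta_{v^{(i)}}=0$, we get $\theta_v^2\ll\epsilon_v^2+|\xi_v|+\Xi_i$. As $\theta_v\to0$ and $\xi_v\to0$, \eqref{raw} yields
\begin{equation}\label{lin}
4\ell_v\ge\epsilon_v^2-o(|\xi_v|+\Xi_i)\quad\text{for every test vector $v$ of type }i.
\end{equation}
From now on we use only \eqref{lin} and $\det T'<1$. These are symmetric in the two indices, so we may assume that $\Lambda\in\cT(\Gamma_1,\Gamma_2)$.

\smallskip
\textit{Step 2: the pure vectors.}
The pure vectors of type $1$ are the roots $r\in R_1$, with $\xi_v=H_1r$. Those of type $2$ are the vectors $x+r'\in\Lambda$ with $x\in P_1$ and $r'\in R_2$, with $\xi_v=Cx+H_2r'$. For fixed $r'$, the vector $x$ runs through the points in $P_1$ of a coset of $\Gamma_1$. By Lemma \ref{root}(iii), a positive combination of the corresponding $\ell_v$ equals $\ip{H_2r'}{r'}$. Eutaxy now provides constants $c_v>0$ such that, for $i=1,2$,
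\begin{equation}\label{trace}
\tr H_i=\sum_{v\text{ pure of type }i}c_v\ell_v.
\end{equation}

Let $\mu_i$ be the maximum of $|\ell_v|$ over the pure vectors of type $i$. Regard the $\ell_v$ for the moment as linear forms in $H_1,H_2,C$. By perfection, $\mu_i=0$ implies $H_i=0$. If $\Lambda=\Gamma_1\oplus\Gamma_2$, all the vectors $x$ above are zero. If not, the roots $r'\in R_2\smallsetminus\Lambda$ span $V_2$ by Lemma \ref{root}(i), and for each of them the vectors $x$ span $V_1$ by Lemma \ref{root}(ii). In that case $\mu_2=0$ also implies $C=0$. By linear algebra, therefore,
\begin{equation}\label{control}
\begin{gathered}
\|H_i\|\ll\mu_i,\qquad|\xi_v|\ll\mu_i\ \text{ for pure $v$ of type }i,\\
\|C\|\ll\mu_2\quad\text{unless }\Lambda=\Gamma_1\oplus\Gamma_2.
\end{gathered}
\end{equation}
Together with \eqref{lin}, this gives first $\Xi_i\ll\mu_i$ and then $\ell_v\ge-o(\mu_i)$ for all pure $v$ of type $i$. By \eqref{trace}, $\tr H_i\gg\mu_i$. Hence $\log\det(\Id+H_i)\gg\mu_i$.

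\smallskip
\textit{Step 3: the remaining vectors.}
The formula for the determinant of a block matrix gives
$$
0>\log\det T'=\log\det(\Id+H_1)+\log\det(\Id+H_2)-\tr(BC)+o(\|B\|\|C\|).
$$
So $B$ and $C$ are nonzero, and
$$\mu_1+\mu_2\ll\|B\|\|C\|,\qquad\tr(BC)\ge-o(\|B\|\|C\|).$$
In particular $\mu_1=o(\|B\|)$ and $\mu_2=o(\|C\|)$. By \eqref{control}, $\Lambda=\Gamma_1\oplus\Gamma_2$. Let $B/\|B\|\to B_0$ and $C/\|C\|\to C_0$. Then $\tr(B_0C_0)\ge0$.

Every $v=r+r'$ with $r\in R_1$ and $r'\in R_2$ is now a test vector. If it has type $1$, then $\xi_v=H_1r+Br'$, and dividing \eqref{lin} by $\|B\|$ gives $\ip{B_0r'}r\ge0$ in the limit. If it has type $2$, we get $\ip{C_0r}{r'}\ge0$ in the same way. Applying this to both $r$ and $-r$, we conclude that
$$
\ip{B_0r'}r\ip{C_0r}{r'}\le0\quad\text{for all }r\in R_1,\ r'\in R_2.
$$
By eutaxy, the sum of these products is a positive multiple of $\tr(B_0C_0)$, so they all vanish. By perfection, used in each variable in turn, the polynomial $\ip{B_0x_2}{x_1}\ip{C_0x_1}{x_2}$ is zero. This contradicts $B_0\ne0$ and $C_0\ne0$.
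\end{proof}

It remains to find trajectories that visit the families of Proposition \ref{slide}. We write $N^*$ for the dual of a lattice $N$.

\begin{lem}\label{dense}
Let $a,b\ge1$ and let $\cO\subset X_{a+b}$ be open and nonempty. There is $\rho>0$ with the following property. Let $M\subset\R^a$ and $N\subset\R^b$ be lattices with $M\oplus N$ unimodular, such that $M$ and $N^*$ have no nonzero vectors shorter than $\rho$. Then $u_B(M\oplus N)\in\cO$ for some $B\in M_{a,b}$.
\end{lem}

\begin{proof}
Suppose there are counterexamples with $\rho\to\infty$. Using reduced bases of $M$ and $N^*$, write $M\oplus N=gg_{\mathbf t}\Z^{a+b}$, where $g$ lies in a fixed compact subset of $\SL_a(\R)\times\SL_b(\R)$ and $g_{\mathbf t}$ is as in Theorem \ref{equi}, with $\min t_i\to\infty$. We may assume that $g$ converges. Since $gg_{\mathbf t}$ normalizes the group $\{u_B\}$, the lattices in question form the set $g\{g_{\mathbf t}\Lambda_B:B\in M_{a,b}\}$. By Theorem \ref{equi} this set eventually meets $\cO$, a contradiction.
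\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}(b)]
Write $\alpha(K)=\sum_{i\in K}\alpha_i$, and similarly $\beta(K)$. Put $\kappa=1-\alpha(I)-\beta(J)\ge0$. The complements $I^c$ and $J^c$ are nonempty, so the coordinate subspaces
$$V_1=\R^I\times\R^{J^c},\qquad V_2=\R^{I^c}\times\R^J$$
of $\R^m\times\R^n$ have dimension at least $2$. Let $A_1,A_2,A_3,A_4$ be the blocks of $A$ indexed by $I\times J^c$, $I^c\times J$, $I^c\times J^c$ and $I\times J$, respectively. For $s>0$ and a rational $I^c\times J^c$ matrix $B$, put
\begin{gather*}
N_B=\{q\in\Z^{J^c}:Bq\in\Z^{I^c}\},\qquad M_B=\Z^{I^c}+B\Z^{J^c},\\
\Delta_1=a_su_{A_1}(\Z^I\oplus N_B)\subset V_1,\qquad\Delta_2=a_su_{A_2}(M_B\oplus\Z^J)\subset V_2.
\end{gather*}
If $A_3=B$, then $a_s\Lambda_A$ projects onto $\Delta_2$ and meets $V_1$ in $\Delta_1$. Hence, for any $A_3$,
\begin{equation}\label{family}
a_s\Lambda_A\in(\Id+Y\pr_1)\,\cT(\Delta_1,\Delta_2),
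\end{equation}
where the only nonzero block of $Y:V_1\to V_2$ is the $I^c\times J^c$ matrix with entries $e^{s(\alpha_i+\beta_j)}(A_3-B)_{ij}$. None of $\Delta_1,\Delta_2,Y$ depends on $A_4$.

Let $G_k$ be the set of triples $(A_1,A_2,A_3)$ for which some $s>k$ and some rational $B$ give $\Delta_1\in\cO_{1,k}$, $\Delta_2\in\cO_{2,k}$ and $\|Y\|<\eta_k$. It is open, because the covolumes of $\Delta_1$ and $\Delta_2$ depend only on $s$ and $B$. Suppose that one triple lies in every $G_k$. Then Proposition \ref{slide}, \eqref{family} and \eqref{dani} yield a norm $\nu$ such that $E_{\nu,\vw}$ contains every $A$ with these three blocks. Such $A$ form an affine subspace of dimension $|I||J|$. So it suffices to show that $\bigcap_kG_k\ne\varnothing$.

\smallskip
\textit{Case 1: $\kappa=0$.} Here $a_s$ has determinant $1$ on each $V_i$. Take $A_3=B=0$. Given nonempty open sets $U_1,U_2$, Theorem \ref{equi} shows that for every large $s$ there are $A_i\in U_i$ with $\Delta_i\in\cO_{i,k}$. So each $G_k$ meets the subspace $\{A_3=0\}$ in an open dense set, and Baire's theorem applies.

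\smallskip
\textit{Case 2: $\kappa>0$.} By Baire's theorem it is enough to show that $G_k$ meets any product $U_1\times U_2\times U_3$ of nonempty open sets. Let $p$ be a large prime and put $s=\kappa^{-1}\log p$. Choose $x\in(\Z/p\Z)^{I^c}$ and $y\in(\Z/p\Z)^{J^c}$ independently and uniformly at random.

For a fixed nonzero integer matrix $F$ and large $p$, the mean of $\exp(2\pi\sqrt{-1}\,x^{\mathsf T}Fy/p)$ is the probability that $Fy=0$, which is at most $1/p$. So $xy^{\mathsf T}/p$ equidistributes modulo $1$ as $p\to\infty$. With probability bounded away from zero, then, $x$ and $y$ are nonzero and some $B\in U_3$ is congruent to $xy^{\mathsf T}/p$ modulo $1$. For this $B$,
$$
M_B=M(x):=\Z^{I^c}+\Z\frac xp,\qquad N_B^*=M(y):=\Z^{J^c}+\Z\frac yp.
$$
Since $p=e^{\kappa s}$, both $\Delta_1$ and $\Delta_2$ are unimodular.

Fix $\varepsilon,\rho>0$. We claim that, with probability tending to $1$, the lattice $M(x)$ is $\varepsilon$-dense in $\R^{I^c}$ and $a_sM(x)$ has no nonzero vector shorter than $\rho$.

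A fixed nonzero integer vector lies in $M(x)^*$ with probability $1/p$. So the first minimum of $M(x)^*$ tends to infinity in probability, and $\varepsilon$-density follows by transference \cite[Chapter XI]{C}. Next, a short vector of $a_sM(x)$ comes from a point $z/p\in M(x)$, where $z$ is a nonzero integer vector with $|z_i|<\rho pe^{-s\alpha_i}<p$. This requires $x$ to be a multiple of $z$ modulo $p$, which has probability $p^{1-|I^c|}$. The vectors $z$ with a given support $K\subset I^c$ thus contribute a probability of at most
$$
(2\rho)^{|K|}\,p^{1+|K|-|I^c|}\,e^{-s\alpha(K)}.
$$
For $K\neq I^c$ this is $O(e^{-s\alpha(K)})$, and for $K=I^c$ it is $O(e^{-s\beta(J)})$. The claim follows. The same argument shows that, with probability tending to $1$, the lattice $M(y)$ is $\varepsilon$-dense and $a_s^{-1}M(y)$ has no nonzero vector shorter than $\rho$.

Take $\rho$ large, $\varepsilon$ small and then $p$ large, and choose $x,y,B$ with all these properties. Apply Lemma \ref{dense} to $a_s(\Z^I\oplus N_B)$ and to $a_s(M_B\oplus\Z^J)$. This gives $A_1$ and $A_2$ with $\Delta_i\in\cO_{i,k}$. The lattice $\Delta_1$ does not change when vectors of $N_B^*$ are added to the rows of $A_1$, and $\Delta_2$ does not change when vectors of $M_B$ are added to the columns of $A_2$. By $\varepsilon$-density we can therefore arrange that $A_i\in U_i$. Then $(A_1,A_2,B)$ lies in $G_k\cap(U_1\times U_2\times U_3)$.
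\end{proof}

\end{document}
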